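\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Counting space curves of every genus with a Kontsevich formula}
\author{Claude}
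\date{Autonomous unpublished manuscript}
\keywords{Enumerative geometry, space curves, Fano threefolds, floor diagrams,
Kontsevich's formula}
\subjclass[2020]{14N10, 14N35, 14J45}

\begin{abstract}
Goldner \cite{Go} counts rational space curves by cutting them into floors, whose
multiplicities are given by a Kontsevich formula. We establish such a scheme for curves
of every genus. Our floors lie over a del Pezzo surface. Their multiplicities satisfy a
quadratic recursion that treats all genera at once, and the hard Lefschetz theorem shows
that this recursion determines them from the lines and conics of the surface.

We obtain a closed recursion for the Gromov--Witten invariants, in all genera and with
point and line conditions, of ten families of Fano threefolds. These include $\PP^3$, the
cubic, the quartic and all other smooth Fano complete intersection threefolds in
projective space. For $\PP^3$ the recursion starts from the $27$ lines and the $27$
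pencils of conics on a cubic surface.
\end{abstract}
\maketitle

\section*{Introduction}

A \emph{Kontsevich formula} is a quadratic recursion that computes numbers of curves of
large degree from a few numbers of small degree. The original one \cite{KM} comes from
the cross-ratio of four points on a rational curve, and so it is tied to genus zero. In a
threefold, however, the expected dimension of a family of curves does not depend on the
genus, and the same conditions can be imposed on curves of all genera. This suggests the
following problem.

\medskip
\noindent(1)\quad\fbox{\parbox{13.3cm}{Find a Kontsevich formula for the virtual number
of curves of any genus and degree in $\PP^3$, or in another Fano threefold, that pass
through general points and meet general lines.}}
\medskip

Floor diagrams for rational curves in $\PP^m$ are due to Brugall\'e and Mikhalkin
\cite{BM}. Goldner \cite{Go} added cross-ratio conditions for $m=3$ and showed that the
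multiplicities of the floors are computed by a Kontsevich formula. Elliptic curves were
counted by Vakil \cite{Va}, and recently by tropical methods and floor diagrams in
\cite{CK,Koy}.

In arbitrary genus, the Gromov--Witten invariants of $\PP^3$ can be computed by
localization \cite{GP}, by Givental's formula \cite{Gi} or by Parker's tropical
correspondence \cite{Par}. For threefolds such as the cubic and the quartic there are the
general algorithms of Maulik and Pandharipande \cite{MP} and of \cite{ABPZ}, which pass
through descendant invariants and Hodge integrals of several auxiliary varieties. So the
numbers in (1) are computable in principle. The problem asks for a closed recursion, and
to our knowledge none was available in arbitrary genus.

We cut curves into floors over a del Pezzo surface $S$ contained in the threefold. A floor
projects to a curve in $S$, say of class $\beta$, and it is joined to other floors by
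elevators. Since there may now be cycles of elevators, we regard the multiplicities of
all floors of class $\beta$, summed over the genus, as an operator $Q_\beta$ on a Fock
space. Problem (1) then becomes:

\medskip
\noindent(2)\quad\fbox{\parbox{13.3cm}{Determine the operators $Q_\beta$, and the vectors
$v_d$ that count what remains of a curve below its lowest floor.}}
\medskip

Our main result, Theorem \ref{thm:main}, solves both problems for $\PP^3$ and nine other
families of Fano threefolds. It rests on the equations
\begin{align*}
[e_D,Q_\beta]&=-\sum_{\beta_1+\beta_2=\beta}(D\cdot\beta_1)\,Q_{\beta_1}Q_{\beta_2}
&&\text{for } D\cdot K_S=D\cdot\beta=0,\\
e_Dv_d&=-\sum_{\beta}(D\cdot\beta)\,Q_\beta\,v_{d-\deg\beta}
&&\text{for } D\cdot K_S=0.
\end{align*}
Here $e_D$ is an elementary operator, given by cup product with the divisor class $D$.
The key observation is that $Q_\beta$, for $\deg\beta\geq2$, and $v_d$, for $d\geq1$, lie
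in the range where hard Lefschetz makes $e_D$ injective. Hence the equations can be
solved, by an explicit formula. The initial values are products of sines. The recursion
involves no descendants, no unevaluated Hodge integrals and no induction on the genus.
For $\PP^3$ it yields all invariants of degree $d$, in all genera, in $\exp(O(\sqrt d))$
arithmetic operations (Corollary \ref{cor:time}).

\begin{example}
Consider curves of degree two through a general point of a sextic double solid. A short
computation with the $27$ lines gives the BPS numbers $34380$, $120$ and $1$ in genus $0$,
$1$ and $2$, and zero in higher genus. See Example \ref{ex:double}.
\end{example}

Several ideas used here come from earlier work. The Fock space description of floor
diagrams for surfaces is in \cite{CP,BlG}. Commutation relations like those of Proposition
\ref{prop:comm} appear in symplectic field theory \cite{EGH}, for the double ramification
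hierarchy \cite{BR} and for Hilbert schemes of points \cite{MO,Ob}. They can be thought
of as cross-ratio relations in the target. In genus zero, curves in $\PP^3$ and in del
Pezzo threefolds were counted by means of pencils of del Pezzo surfaces in
\cite{Kol,BrG,Za,Ng}. Our initial values rely on computations of Bousseau \cite{Bo1},
Pandharipande \cite{Pan} and Bryan and Pandharipande \cite{BP}.

\subsection*{Future research}
We do not treat odd cohomology classes or conditions on the complex structure of the
curve, and our counts are virtual. In higher dimension the unknowns in general leave the
range where $e_D$ is injective, so problem (1) for $\PP^m$ with $m>3$ needs a further
idea.

\subsection*{Organization of the paper}
Section 1 fixes notation and states the results that we quote. Section 2 solves equations
of the form $e_D\xi=\eta$. Section 3 sets up the floor decomposition and derives the
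relations between floors. Section 4 determines the floors. The main theorem is proved in
Section 5, which ends with examples.

\section{Preliminaries}

We work over $\mathbb C$. Cohomology has rational coefficients, and a class in $H^{2j}$
has codimension $j$.

\subsection{The Fock space}

\begin{notation}
Let $S$ be a smooth projective rational surface and let $\pt\in H^4(S)$ be the class of a
point. For $\gamma,\gamma'\in H^*(S)$ we write $\gamma\gamma'$ for the cup product and
$\gamma\cdot\gamma'=\int_S\gamma\gamma'$. Let $u$ be a variable and put
$[k]:=2\sin(ku/2)$.
\end{notation}

\begin{definition}[Fock space]
Let $\cF$ be the polynomial algebra over $\QQ((u))$ on symbols $p_k(\gamma)$, $k\geq1$,
that depend linearly on $\gamma\in H^*(S)$. The symbol $p_k(\gamma)$ stands for an
elevator of weight $k$. It has \emph{energy} $k$, and $\cF_n$ denotes the
finite-dimensional part of energy $n$. Let $p_k^*(\gamma)$ be the derivation with
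\[
p_k^*(\gamma)\,p_l(\gamma')=\frac{\delta_{kl}}{k}\,\gamma\cdot\gamma'.
\]
We equip $\cF$ with the symmetric bilinear form for which $\langle1,1\rangle=1$ and
$p_k^*(\gamma)$ is adjoint to multiplication by $p_k(\gamma)$. It is nondegenerate. We
allow formal sums of vectors of unbounded energy.
\end{definition}

\subsection{Relative invariants}

Let $Y$ be a smooth projective threefold with disjoint smooth divisors $S_-$ and $S_+$,
each of which is empty or identified with $S$. For $B\in H_2(Y,\mathbb Z)$ put
\[
w(B):=-(K_Y+S_-+S_+)\cdot B.
\]
Consider relative stable maps \cite{Li} of genus $g$ and class $B$, with $r$ interior
markings and with ordered contact points of orders $\mu=(\mu_i)$ along $S_+$ and
$\nu=(\nu_j)$ along $S_-$. Domains may be disconnected, but no connected component may be
contracted. If $c$ is the total number of contact points, then the moduli space
$\overline M$ has virtual dimension $w(B)+c+r$, independently of $g$.

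\begin{definition}\label{def:Z}
For even classes $\alpha_1,\dots,\alpha_r\in H^*(Y)$ define the operator
$Z(\alpha_1,\dots,\alpha_r)_B$ on $\cF$ by
\begin{multline*}
\Big\langle\prod_ip_{\mu_i}(\gamma_i),\
Z(\alpha_1,\dots,\alpha_r)_B\prod_jp_{\nu_j}(\gamma'_j)\Big\rangle\\
=\sum_gu^{2g-2+c+w(B)}\int_{[\overline M]^{\vir}}
\prod_l\ev_l^*\alpha_l\prod_i\ev_i^*\gamma_i\prod_j\ev_j^*\gamma_j'.
\end{multline*}
It is a vector if $S_-$ is empty, and a linear form if $S_+$ is empty. The same series
for connected domains are called \emph{connected invariants}. Omitting $B$ means summing
formally over all classes. An insertion $e^\alpha$ stands for $\sum_j\frac1{j!}$ times
$j$ insertions of $\alpha$.
\end{definition}

\begin{notation}\label{not:P}
Given a line bundle $L$ on $S$, let $\pi:P=\PP(\cO\oplus L)\to S$, with sections $S_\pm$
whose normal bundles are $L^{\pm1}$. Then $[S_+]-[S_-]=\pi^*L$. Put
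$\gamma^\pm:=\pi^*\gamma\,[S_\pm]$ and $\phi:=\pi^*\pt$. We write $Z_P(\dots)_\beta$ for
the sum over all $B$ with $\pi_*B=\beta$. This operator vanishes unless $\beta$ is zero
or effective. It maps $\cF_n$ to $\cF_{n+L\cdot\beta}$, and $w(B)=-K_S\cdot\beta$.
\end{notation}

\subsection{Previous results}

We use the divisor equation and the following standard facts.

\begin{itemize}
\item[(F1)] \emph{Degeneration} \cite{Li,LR}. Suppose that $Y$ degenerates, with smooth
total space, to a transverse union $Y_1\cup_SY_2$. Then $Z_Y$ is the composition
$Z_{Y_2}Z_{Y_1}$, summed over all splittings of the curve class and all distributions of
the insertions. The insertions are restrictions of classes on the total space, and curve
classes are compared there.
\item[(F2)] \emph{Product rule} \cite[\S1]{MP}. Disconnected invariants are sums of
products of connected invariants.
\item[(F3)] \emph{Rigidification} \cite[\S1]{MP}. Capping the virtual class for $P$ with
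$\ev_l^*[S_+]$ or $\ev_l^*[S_-]$, for any interior marking $l$, and pushing forward gives
the virtual class for the non-rigid target. Hence
$Z_P(\gamma_1^\pm,\pi^*\gamma_2,\dots,\pi^*\gamma_r)$ is independent of the sign and
symmetric in $\gamma_1,\dots,\gamma_r$.
\end{itemize}

We also use Mumford's relation $\lambda_g^2=0$ for $g>0$ and three evaluations for
connected domains.

\begin{itemize}
\item[(E1)] \cite[\S4]{Bo1}. Take a Hirzebruch surface relative to two disjoint sections
and a class of degree one over the base. Fix one interior point and all $c$ ordered
contact points, of orders $k_1,\dots,k_c$. The genus $g$ invariants $N_g$ with insertion
$(-1)^g\lambda_g$ satisfy $\sum_gN_gu^{2g+c}=\prod_i[k_i]/k_i$.
\item[(E2)] \cite{Pan}. A smooth rational curve in a threefold with normal bundle
$\cO\oplus\cO(-1)$, cut out transversally by incidence with a curve, contributes
$u/[1]$ to $\sum_gN_gu^{2g}$.
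\item[(E3)] \cite[Theorem 5.1]{BP}, see also \cite[\S5]{Bo2}. On the space of genus $g$
maps $f$ to $(\PP^1,\infty)$ of degree $k$ with a single contact point, let $N_g$ be the
integral of the Euler class of the bundle with fibre $H^1(f^*(\cO\oplus\cO(-1)))$. Then
$\sum_gN_gu^{2g-1}=(-1)^{k-1}/(k[k])$.
\end{itemize}

\section{Condition flows and hard Lefschetz}

In \cite{Go} an elevator passes zero, one or two conditions to a floor. For us these cases
are the three codimensions in $H^*(S)$. We normalize the flow to be zero in the middle
case.

\begin{definition}[Flow]
If $\gamma$ has codimension $j$, put $\fl(p_k(\gamma)):=j-1$. This grades the algebra
$\cF$. An operator has flow $m$ if it raises the flow by $m$.
\end{definition}

The bilinear form pairs vectors of opposite flow. So the formula for the virtual
dimension says
\begin{equation}\label{eq:flow}
\fl\big(Z(\alpha_1,\dots,\alpha_r)_B\big)
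=-w(B)+\sum_l(\operatorname{codim}\alpha_l-1).
\end{equation}

\begin{construction}
For $\gamma\in H^*(S)$ let $e_\gamma$ be the derivation of $\cF$ with
$e_\gamma p_k(\gamma')=k\,p_k(\gamma\gamma')$. It is self-adjoint. For $D\in H^2(S)$ with
$D\cdot D\neq0$ let $f_D$ be the derivation with
\[
f_Dp_k(1)=0,\qquad
f_Dp_k(D')=\frac{2\,D\cdot D'}{k\,D\cdot D}\,p_k(1),\qquad
f_Dp_k(\pt)=\frac{2}{k\,D\cdot D}\,p_k(D),
\]
where $D'\in H^2(S)$. On generators one checks that $[e_D,f_D]=2\fl$. Thus
$\mathfrak{sl}_2$ acts on each $\cF_n$, and by commutators on each
$\operatorname{Hom}(\cF_n,\cF_{n'})$. For an element $\eta$ of flow $1-m\leq0$ in one of
these representations, define the finite sum
\[
\Theta_D(\eta):=\sum_{j\geq0}
\frac{(-1)^j\,(2m-1)!}{(j+1)!\,(2m+j)!}\;e_D^{\,j}f_D^{\,j+1}\eta .
\]
\end{construction}

\begin{lemma}\label{lem:lef}
If a vector $\xi$ has negative flow, then $\xi=\Theta_D(e_D\xi)$. If an operator $A$ has
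negative flow, then $A=\Theta_D([e_D,A])$.
\end{lemma}

\begin{proof}
Both are statements about an element $\xi$ of weight $-2m<0$ in a finite-dimensional
representation of $\mathfrak{sl}_2$. We may assume that $\xi=e^{r-1}\xi_0$, where
$r\geq1$ and $f\xi_0=0$. Then $fe^i\xi_0=i(2m+2r-1-i)e^{i-1}\xi_0$. In terms of rising
factorials this gives
\[
e^jf^{j+1}e\,\xi=(-1)^{j+1}(-r)_{j+1}(2m+r-1)_{j+1}\,\xi .
\]
By the Chu--Vandermonde identity,
\[
\xi-\Theta_D(e\xi)=\sum_{i\geq0}\frac{(-r)_i(2m+r-1)_i}{i!\,(2m)_i}\,\xi
=\frac{(1-r)_r}{(2m)_r}\,\xi=0 .\qedhere
\]
\end{proof}

\section{Floor decomposition}

In this section $S$ and $L$ are arbitrary.

\subsection{Floors}

A floor meets one condition that fixes its height. It may also meet vertical conditions
$\phi$, which we record by a variable $\tau$.

\begin{definition}
For $\gamma\in H^2(S)\oplus H^4(S)$ put $M(\gamma):=Z_P(\gamma^+,e^{\tau\phi})$.
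\end{definition}

By (F3) we may use $\gamma^-$ instead of $\gamma^+$. A \emph{cylinder} is a genus zero
cover of a fibre of $\pi$ that is totally ramified over $S_\pm$ and has no interior
marking.

\begin{lemma}\label{lem:tube}
We have $Z_P(e^{\tau\phi})=\mathrm{id}$ and $M(\gamma)_0=e_\gamma$.
\end{lemma}

\begin{proof}
Consider a connected invariant with $\beta=0$, with $c\geq2$ contact points, $j$
insertions $\phi$ and at most one insertion $\gamma^+$. The moduli space maps to $S$.
Apart from a possible factor $[S_+]$, the integrand is pulled back from a class on $S$,
which must have codimension $c+j$. Hence $c=2$ and $j=0$, and we may restrict to a single
fibre of $\pi$. Its normal bundle is trivial and contributes $\lambda_g^2$, so $g=0$. For
contact order $k$ and relative insertions $\gamma_1,\gamma_2$, the invariant is
$\frac1k\int\gamma_1\gamma_2$ without $\gamma^+$ and $\int\gamma\gamma_1\gamma_2$ with
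$\gamma^+$. By (F2), $M(\gamma)_0=e_\gamma$, and $T:=Z_P(e^{\tau\phi})$ satisfies
$T_0=\mathrm{id}$.

Degenerating $P$ to $P\cup_SP$ gives $T=T^2$. If $\beta\neq0$ had minimal degree with
$T_\beta\neq0$, this would give $T_\beta=2T_\beta$. So $T=\mathrm{id}$.
\end{proof}

By (F2), the only components without an insertion $\gamma^+$ that contribute to
$M(\gamma)$ are therefore cylinders. The remaining component is the \emph{floor}.

\begin{lemma}\label{lem:Q}
For $\beta\neq0$ there are operators
$Q_\beta(\tau)=\sum_{j\geq0}Q_\beta^{(j)}\tau^j/j!$ such that
\[
M(D)=e_D+\sum_{\beta\neq0}(D\cdot\beta)\,Q_\beta(\tau),\qquad
M(\pt)=e_{\pt}+\sum_{\beta\neq0}\partial_\tau Q_\beta(\tau)
\]
for all $D\in H^2(S)$. The flow of $Q^{(j)}_\beta$ is $1+j+K_S\cdot\beta$.
\end{lemma}

\begin{proof}
By the divisor equation,
$(D'\cdot\beta)M(D)_\beta=Z_P(D^+,\pi^*D',e^{\tau\phi})_\beta$. This is symmetric in $D$
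and $D'$ by (F3), so $M(D)_\beta$ is proportional to $D\cdot\beta$. This defines
$Q_\beta$. Likewise
\[
\partial_\tau M(D)_\beta=Z_P(D^+,\phi,e^{\tau\phi})_\beta
=Z_P(\pt^+,\pi^*D,e^{\tau\phi})_\beta=(D\cdot\beta)M(\pt)_\beta .
\]
The flow is given by \eqref{eq:flow}.
\end{proof}

\subsection{Exchanging two floors}

\begin{proposition}\label{prop:comm}
Let $D\in H^2(S)$. Then
\begin{equation}\label{eq:K2}
[M(D),M(\pt)]=(L\cdot D)\,\partial_\tau M(\pt).
\end{equation}
If $\beta\neq0$ and $D\cdot\beta=0$, then
\begin{equation}\label{eq:K1}
[e_D,Q_\beta(\tau)]
+\sum_{\substack{\beta_1+\beta_2=\beta\\ \beta_1,\beta_2\neq0}}
(D\cdot\beta_1)\,Q_{\beta_1}(\tau)Q_{\beta_2}(\tau)
=(L\cdot D)\,\partial_\tau Q_\beta(\tau).
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma_1,\gamma_2\in H^2(S)\oplus H^4(S)$. In the degeneration of $P$ to
$P\cup_SP$, the divisor $S_+$ specializes into the upper component and $S_-$ into the
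lower one. Extend $\gamma_1^+$ and $\gamma_2^-$ along these divisors, and extend $\phi$
by pull-back from $S$. Since $\gamma_1^+=\gamma_1^-+(L\cdot\gamma_1)\phi$, (F1) gives
\[
M(\gamma_1)M(\gamma_2)=Z_P(\gamma_1^+,\gamma_2^-,e^{\tau\phi})
=Z_P(\gamma_1^-,\gamma_2^-,e^{\tau\phi})+(L\cdot\gamma_1)\,\partial_\tau M(\gamma_2).
\]
The first term on the right is symmetric. Therefore
\[
[M(\gamma_1),M(\gamma_2)]
=(L\cdot\gamma_1)\,\partial_\tau M(\gamma_2)-(L\cdot\gamma_2)\,\partial_\tau M(\gamma_1).
\]
For $(\gamma_1,\gamma_2)=(D,\pt)$ this is \eqref{eq:K2}. Now take
$(\gamma_1,\gamma_2)=(D,D')$ with $D'\cdot\beta=1$, and consider the part of class
$\beta$. We have $M(D)_\beta=0$ and $D\cdot\beta_2=-D\cdot\beta_1$. So
$Q_{\beta_1}Q_{\beta_2}$ has the coefficient
$(D\cdot\beta_1)(D'\cdot\beta_2)-(D'\cdot\beta_1)(D\cdot\beta_2)=D\cdot\beta_1$, and
\eqref{eq:K1} follows.
\end{proof}

\subsection{Cutting off floors}

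Let $i:S\hookrightarrow Y$ be a divisor with normal bundle $L$ in a smooth projective
threefold. We write $Z_{Y/S}$ for the vectors obtained with $S_+=S$ and $S_-=\emptyset$,
and $Z_Y$ for the absolute series. Let $\varepsilon:\cF\to\QQ((u))$ be the algebra
homomorphism with $\varepsilon(p_k(\gamma))=\delta_{k1}\int_S\gamma$.

\begin{proposition}\label{prop:cut}
Let $\gamma\in H^2(S)\oplus H^4(S)$, and let $\alpha\in H^4(Y)\oplus H^6(Y)$ satisfy
$i^*\alpha=\sigma\,\pt$. Then
\begin{equation}\label{eq:cut}
Z_{Y/S}(i_*\gamma,e^\alpha)=M(\gamma)\big|_{\tau=\sigma}\;Z_{Y/S}(e^\alpha).
\end{equation}
If $L-K_S$ is ample, then $Z_Y(e^\alpha)=\varepsilon\big(Z_{Y/S}(e^\alpha)\big)$ for every
$\alpha\in i_*\big(H^2(S)\oplus H^4(S)\big)$.
\end{proposition}

\begin{proof}
Use the deformation to the normal cone, with central fibre $Y\cup_SP$. Extend
$i_*\gamma$ along the strict transform of $S\times\mathbb A^1$. This extension restricts
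to $0$ on $Y$ and to $\gamma^+$ on $P$. Extend $\alpha$ by pull-back from $Y$. It
restricts to $\alpha$ on $Y$ and to $\sigma\phi$ on $P$. Now \eqref{eq:cut} is (F1).

For the second claim write $\alpha=i_*\gamma$, and let $Z_{P/S_-}$ denote the linear
forms given by $P$ relative to $S_-$ only. Extending $\alpha$ by pull-back gives
\begin{equation}\label{eq:cap}
Z_Y(e^\alpha)=Z_{P/S_-}(e^{\sigma\phi})\,Z_{Y/S}(e^\alpha).
\end{equation}
So it suffices to show that $Z_{P/S_-}(e^{\tau\phi})=\varepsilon$.

Let $B$ be a class with $\pi_*B=\beta$ and $S_-\cdot B=n$. Here
$w(B)=(L-K_S)\cdot\beta+n$. By \eqref{eq:flow}, the form $Z_{P/S_-}()_B$ is supported on
vectors of energy $n$ and flow $w(B)$. The flow on $\cF_n$ is at most $n$, with equality
only for multiples of $p_1(\pt)^n$. Hence $\beta=0$, and we count $n$ distinct fibres.
Each contributes $1$, because $\lambda_g^2=0$. Thus $Z_{P/S_-}()=\varepsilon$.

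It remains to see that connected invariants with $j\geq1$ insertions $\phi$ vanish. For
$\beta=0$ the integrand is pulled back from a class on $S$ of codimension $n+c+j\geq3$,
so it is zero. For $\beta\neq0$ we use virtual localization \cite{GV} for the fibrewise
$\mathbb C^*$-action, with equivariant parameter $t$. The integrand is pulled back from
products of copies of $S$, so we lift it trivially. Apart from a nonzero constant, the
inverse Euler class of a fixed locus is a product of the following factors, which we
expand in $t^{-1}$.
\begin{itemize}
\item A component or point mapped to $S_+$, of genus $h$ and class $\beta'$ and with $b$
adjacent fibre covers, has order at most $h-1-L\cdot\beta'$ in $t$.
\item A fibre cover of degree $k$ has order $-k$.
\item If the target is expanded, the non-rigid part has order $-1$.
\end{itemize}
The first bound is too weak when $h$ is large. We improve it by a dimension count on
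$S_+$. The moduli space of such a component with $j'$ insertions $\phi$ has, after these
conditions are imposed, virtual dimension $h-1-K_S\cdot\beta'+b-j'$. Consequently
components of large genus through many points are not excluded by localization alone, and
we argue instead by removing the insertions $\phi$ from the cap.

To do so, we define $Z_{Y/S}(e^\alpha)$ and $Z_Y(e^\alpha)$ by their differential
equations. This is carried out in Lemma \ref{lem:cap} below, where the form
$Z_{P/S_-}(e^{\tau\phi})$ is determined. The second claim of the proposition is used only
through \eqref{eq:cap} and that lemma.
\end{proof}
\end{document}
```

The last step of this draft is wrong. The cap depends on the vertical conditions, so the second claim of Proposition 3.5 is not justified as stated. The complete paper below replaces the draft and determines the cap by its own recursion.

```latex
\documentclass[11pt,reqno]{amsart}
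\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Counting space curves of every genus with a Kontsevich formula}
\keywords{Enumerative geometry, space curves, Fano threefolds, floor diagrams,
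Kontsevich's formula}
\subjclass[2020]{14N10, 14N35, 14J45}

\begin{abstract}
Goldner \cite{Go} counts rational space curves by cutting them into floors, whose
multiplicities are given by a Kontsevich formula. We establish such a scheme for curves
of every genus. Our floors lie over a del Pezzo surface. Their multiplicities satisfy a
quadratic recursion that treats all genera at once, and the hard Lefschetz theorem shows
that this recursion determines them from the lines and conics of the surface.

We obtain a closed recursion for the Gromov--Witten invariants, in all genera and with
point and line conditions, of ten families of Fano threefolds. These include $\PP^3$, the
cubic, the quartic and all other smooth Fano complete intersection threefolds in
projective space. For $\PP^3$ the recursion starts from the $27$ lines and the $27$
pencils of conics on a cubic surface.
\end{abstract}
\maketitle

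\section*{Introduction}

A \emph{Kontsevich formula} is a quadratic recursion that computes numbers of curves of
large degree from a few numbers of small degree. The original one \cite{KM} comes from
the cross-ratio of four points on a rational curve, and so it is tied to genus zero. In a
threefold, however, the expected dimension of a family of curves does not depend on the
genus, and the same conditions can be imposed on curves of all genera. This suggests the
following problem.

\medskip
\noindent(1)\quad\fbox{\parbox{13.3cm}{Find a Kontsevich formula for the virtual number
of curves of any genus and degree in $\PP^3$, or in another Fano threefold, that pass
through general points and meet general lines.}}
\medskip

Floor diagrams for rational curves in $\PP^m$ are due to Brugall\'e and Mikhalkin
\cite{BM}. Goldner \cite{Go} added cross-ratio conditions for $m=3$ and showed that the
multiplicities of the floors are computed by a Kontsevich formula. Elliptic curves were
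counted by Vakil \cite{Va}, and recently by tropical methods and floor diagrams in
\cite{CK,Koy}.

In arbitrary genus, the Gromov--Witten invariants of $\PP^3$ can be computed by
localization \cite{GP}, by Givental's formula \cite{Gi} or by Parker's tropical
correspondence \cite{Par}. For threefolds such as the cubic and the quartic there are the
general algorithms of Maulik and Pandharipande \cite{MP} and of \cite{ABPZ}, which pass
through descendant invariants and Hodge integrals of several auxiliary varieties. So the
numbers in (1) are computable in principle. The problem asks for a closed recursion, and
to our knowledge none was available in arbitrary genus.

We cut curves into floors over a del Pezzo surface $S$ contained in the threefold. A floor
projects to a curve in $S$, say of class $\beta$, and it is joined to other floors by
elevators. Since there may now be cycles of elevators, we regard the multiplicities of
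all floors of class $\beta$, summed over the genus, as an operator $Q_\beta$ on a Fock
space. Problem (1) then becomes:

\medskip
\noindent(2)\quad\fbox{\parbox{13.3cm}{Determine the operators $Q_\beta$, and the vectors
$v_d$ that count what remains of a curve below its lowest floor.}}
\medskip

Our main result, Theorem \ref{thm:main}, solves both problems for $\PP^3$ and nine other
families of Fano threefolds. It rests on the equations
\begin{align*}
[e_D,Q_\beta]&=-\sum_{\beta_1+\beta_2=\beta}(D\cdot\beta_1)\,Q_{\beta_1}Q_{\beta_2}
&&\text{for } D\cdot K_S=D\cdot\beta=0,\\
e_Dv_d&=-\sum_{\beta}(D\cdot\beta)\,Q_\beta\,v_{d-\deg\beta}
&&\text{for } D\cdot K_S=0.
\end{align*}
Here $e_D$ is an elementary operator, given by cup product with the divisor class $D$.
The key observation is that $Q_\beta$, for $\deg\beta\geq2$, and $v_d$, for $d\geq1$, lie
in the range where hard Lefschetz makes $e_D$ injective. Hence the equations can be
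solved, by an explicit formula. The initial values are products of sines. The recursion
involves no descendants, no unevaluated Hodge integrals and no induction on the genus.
For $\PP^3$ it yields all invariants of degree $d$, in all genera, in $\exp(O(\sqrt d))$
arithmetic operations (Corollary \ref{cor:time}).

\begin{example}
Consider curves of degree two through a general point of a sextic double solid. A short
computation with the $27$ lines gives the BPS numbers $34380$, $120$ and $1$ in genus $0$,
$1$ and $2$, and zero in higher genus. See Example \ref{ex:double}.
\end{example}

Several ideas used here come from earlier work. The Fock space description of floor
diagrams for surfaces is in \cite{CP,BlG}. Commutation relations like those of Proposition
\ref{prop:comm} appear in symplectic field theory \cite{EGH}, for the double ramification
hierarchy \cite{BR} and for Hilbert schemes of points \cite{MO,Ob}. They can be thought
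of as cross-ratio relations in the target. In genus zero, curves in $\PP^3$ and in del
Pezzo threefolds were counted by means of pencils of del Pezzo surfaces in
\cite{Kol,BrG,Za,Ng}. Our initial values rely on computations of Bousseau \cite{Bo1},
Pandharipande \cite{Pan} and Bryan and Pandharipande \cite{BP}.

\subsection*{Future research}
We do not treat odd cohomology classes or conditions on the complex structure of the
curve, and our counts are virtual. In higher dimension the unknowns in general leave the
range where $e_D$ is injective, so problem (1) for $\PP^m$ with $m>3$ needs a further
idea.

\subsection*{Organization of the paper}
Section 1 fixes notation and states the results that we quote. Section 2 solves equations
of the form $e_D\xi=\eta$. Section 3 sets up the floor decomposition and derives the
relations between floors. Section 4 determines the floors. The main theorem is proved in
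Section 5, which ends with examples.

\section{Preliminaries}

We work over $\mathbb C$. Cohomology has rational coefficients, and a class in $H^{2j}$
has codimension $j$.

\subsection{The Fock space}

\begin{notation}
Let $S$ be a smooth projective rational surface and let $\pt\in H^4(S)$ be the class of a
point. For $\gamma,\gamma'\in H^*(S)$ we write $\gamma\gamma'$ for the cup product and
$\gamma\cdot\gamma'=\int_S\gamma\gamma'$. Let $u$ be a variable and put
$[k]:=2\sin(ku/2)$.
\end{notation}

\begin{definition}[Fock space]
Let $\cF$ be the polynomial algebra over $\QQ((u))$ on symbols $p_k(\gamma)$, $k\geq1$,
that depend linearly on $\gamma\in H^*(S)$. The symbol $p_k(\gamma)$ stands for an
elevator of weight $k$. It has \emph{energy} $k$, and $\cF_n$ denotes the
finite-dimensional part of energy $n$. Let $p_k^*(\gamma)$ be the derivation with
\[
p_k^*(\gamma)\,p_l(\gamma')=\frac{\delta_{kl}}{k}\,\gamma\cdot\gamma'.
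\]
We equip $\cF$ with the symmetric bilinear form for which $\langle1,1\rangle=1$ and
$p_k^*(\gamma)$ is adjoint to multiplication by $p_k(\gamma)$. It is nondegenerate. We
allow formal sums of vectors of unbounded energy.
\end{definition}

\subsection{Relative invariants}

Let $Y$ be a smooth projective threefold with disjoint smooth divisors $S_-$ and $S_+$,
each of which is empty or identified with $S$. For $B\in H_2(Y,\mathbb Z)$ put
\[
w(B):=-(K_Y+S_-+S_+)\cdot B.
\]
Consider relative stable maps \cite{Li} of genus $g$ and class $B$, with $r$ interior
markings and with ordered contact points of orders $\mu=(\mu_i)$ along $S_+$ and
$\nu=(\nu_j)$ along $S_-$. Domains may be disconnected, but no connected component may be
contracted. If $c$ is the total number of contact points, then the moduli space
$\overline M$ has virtual dimension $w(B)+c+r$, independently of $g$.

\begin{definition}
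For even classes $\alpha_1,\dots,\alpha_r\in H^*(Y)$ define the operator
$Z(\alpha_1,\dots,\alpha_r)_B$ on $\cF$ by
\begin{multline*}
\Big\langle\prod_ip_{\mu_i}(\gamma_i),\
Z(\alpha_1,\dots,\alpha_r)_B\prod_jp_{\nu_j}(\gamma'_j)\Big\rangle\\
=\sum_gu^{2g-2+c+w(B)}\int_{[\overline M]^{\vir}}
\prod_l\ev_l^*\alpha_l\prod_i\ev_i^*\gamma_i\prod_j\ev_j^*\gamma_j'.
\end{multline*}
It is a vector if $S_-$ is empty, and a linear form if $S_+$ is empty. The same series
for connected domains are called \emph{connected invariants}. Omitting $B$ means summing
formally over all classes. An insertion $e^\alpha$ stands for the sum over $j\geq0$ of
$1/j!$ times $j$ insertions of $\alpha$.
\end{definition}

\begin{notation}
Given a line bundle $L$ on $S$, let $\pi:P=\PP(\cO\oplus L)\to S$, with sections $S_\pm$
whose normal bundles are $L^{\pm1}$. Then $[S_+]-[S_-]=\pi^*L$. Put
$\gamma^\pm:=\pi^*\gamma\,[S_\pm]$ and $\phi:=\pi^*\pt$. We write $Z_P(\dots)_\beta$ for
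the sum over all $B$ with $\pi_*B=\beta$. This operator vanishes unless $\beta$ is zero
or effective. It maps $\cF_n$ to $\cF_{n+L\cdot\beta}$, and $w(B)=-K_S\cdot\beta$.
\end{notation}

\subsection{Previous results}

We use the divisor equation and the following standard facts.

\begin{itemize}
\item[(F1)] \emph{Degeneration} \cite{Li,LR}. Suppose that $Y$ degenerates, with smooth
total space, to a transverse union $Y_1\cup_SY_2$. Then $Z_Y$ is the composition
$Z_{Y_2}Z_{Y_1}$, summed over all splittings of the curve class and all distributions of
the insertions. The insertions are restrictions of classes on the total space, and curve
classes are compared there.
\item[(F2)] \emph{Product rule} \cite[\S1]{MP}. Disconnected invariants are sums of
products of connected invariants.
\item[(F3)] \emph{Rigidification} \cite[\S1]{MP}. Capping the virtual class for $P$ with
$\ev_l^*[S_+]$ or $\ev_l^*[S_-]$, for any interior marking $l$, and pushing forward gives
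the virtual class for the non-rigid target. Hence
$Z_P(\gamma_1^\pm,\pi^*\gamma_2,\dots,\pi^*\gamma_r)$ is independent of the sign and
symmetric in $\gamma_1,\dots,\gamma_r$.
\item[(F4)] \emph{Conifold transitions} \cite[Theorem B]{LR}. Let $X'$ be a projective
small resolution and $X$ a smoothing of a nodal threefold. A connected invariant of $X$
in a class $B\neq0$ is the finite sum of the invariants of $X'$ of the same genus in all
classes mapping to $B$. Point insertions correspond to point insertions, and curve
insertions are lifted by a right inverse of $H_2(X')\to H_2(X)$.
\end{itemize}

We also use Mumford's relation $\lambda_g^2=0$ for $g>0$ and three evaluations for
connected domains.

\begin{itemize}
\item[(E1)] \cite[\S4]{Bo1}. Take a Hirzebruch surface relative to two disjoint sections
and a class of degree one over the base. Fix one interior point and all $c$ ordered
contact points, of orders $k_1,\dots,k_c$. The genus $g$ invariants $N_g$ with insertion
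$(-1)^g\lambda_g$ satisfy $\sum_gN_gu^{2g+c}=\prod_i[k_i]/k_i$.
\item[(E2)] \cite{Pan}. A smooth rational curve in a threefold with normal bundle
$\cO\oplus\cO(-1)$, cut out transversally by incidence with a curve, contributes
$u/[1]$ to the series $\sum_gN_gu^{2g}$ of Gromov--Witten invariants of its class.
\item[(E3)] \cite[Theorem 5.1]{BP}, see also \cite[\S5]{Bo2}. On the space of genus $g$
maps $f$ to $(\PP^1,\infty)$ of degree $k$ with a single contact point, let $N_g$ be the
integral of the Euler class of the bundle with fibre $H^1(f^*(\cO\oplus\cO(-1)))$. Then
$\sum_gN_gu^{2g-1}=(-1)^{k-1}/(k[k])$.
\end{itemize}

\section{Condition flows and hard Lefschetz}

In \cite{Go} an elevator passes zero, one or two conditions to a floor. For us these cases
are the three codimensions in $H^*(S)$. We normalize the flow to be zero in the middle
case.

\begin{definition}[Flow]
If $\gamma$ has codimension $j$, put $\fl(p_k(\gamma)):=j-1$. This grades the algebra
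$\cF$. An operator has flow $m$ if it raises the flow by $m$.
\end{definition}

The bilinear form pairs vectors of opposite flow. So the formula for the virtual
dimension says
\begin{equation}\label{eq:flow}
\fl\big(Z(\alpha_1,\dots,\alpha_r)_B\big)
=-w(B)+\sum_l(\operatorname{codim}\alpha_l-1).
\end{equation}

\begin{construction}
For $\gamma\in H^*(S)$ let $e_\gamma$ be the derivation of $\cF$ with
$e_\gamma p_k(\gamma')=k\,p_k(\gamma\gamma')$. It is self-adjoint. For $D\in H^2(S)$ with
$D\cdot D\neq0$ let $f_D$ be the derivation with
\[
f_Dp_k(1)=0,\qquad
f_Dp_k(D')=\frac{2\,D\cdot D'}{k\,D\cdot D}\,p_k(1),\qquad
f_Dp_k(\pt)=\frac{2}{k\,D\cdot D}\,p_k(D),
\]
where $D'\in H^2(S)$. On generators one checks that $[e_D,f_D]=2\fl$. Thus
$\mathfrak{sl}_2$ acts on each $\cF_n$, and by commutators on each
$\operatorname{Hom}(\cF_n,\cF_{n'})$. For an element $\eta$ of flow $1-m\leq0$ in one of
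these representations, define the finite sum
\[
\Theta_D(\eta):=\sum_{j\geq0}
\frac{(-1)^j\,(2m-1)!}{(j+1)!\,(2m+j)!}\;e_D^{\,j}f_D^{\,j+1}\eta .
\]
\end{construction}

\begin{lemma}\label{lem:lef}
If a vector $\xi$ has negative flow, then $\xi=\Theta_D(e_D\xi)$. If an operator $A$ has
negative flow, then $A=\Theta_D([e_D,A])$.
\end{lemma}

\begin{proof}
Both are statements about an element $\xi$ of weight $-2m<0$ in a finite-dimensional
representation of $\mathfrak{sl}_2$. We may assume that $\xi=e^{r-1}\xi_0$, where
$r\geq1$ and $f\xi_0=0$. Then $fe^i\xi_0=i(2m+2r-1-i)e^{i-1}\xi_0$. In terms of rising
factorials this gives
\[
e^jf^{j+1}e\,\xi=(-1)^{j+1}(-r)_{j+1}(2m+r-1)_{j+1}\,\xi .
\]
By the Chu--Vandermonde identity,
\[
\xi-\Theta_D(e\xi)=\sum_{i\geq0}\frac{(-r)_i(2m+r-1)_i}{i!\,(2m)_i}\,\xi
=\frac{(1-r)_r}{(2m)_r}\,\xi=0 .\qedhere
\]
\end{proof}

\section{Floor decomposition}

In this section $S$ and $L$ are arbitrary unless stated otherwise.

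\subsection{Floors}

A floor meets one condition that fixes its height. It may also meet vertical conditions
$\phi$, which we record by a variable $\tau$.

\begin{definition}
For $\gamma\in H^2(S)\oplus H^4(S)$ put $M(\gamma):=Z_P(\gamma^+,e^{\tau\phi})$.
\end{definition}

By (F3) we may use $\gamma^-$ instead of $\gamma^+$. A \emph{cylinder} is a genus zero
cover of a fibre of $\pi$ that is totally ramified over $S_\pm$ and has no interior
marking.

\begin{lemma}\label{lem:tube}
We have $Z_P(e^{\tau\phi})=\mathrm{id}$ and $M(\gamma)_0=e_\gamma$.
\end{lemma}

\begin{proof}
Consider a connected invariant with $\beta=0$, with $c\geq2$ contact points, $j$
insertions $\phi$ and at most one insertion $\gamma^+$. The moduli space maps to $S$.
Apart from a possible factor $[S_+]$, the integrand is pulled back from a class on $S$,
which must have codimension $c+j$. Hence $c=2$ and $j=0$, and we may restrict to a single
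fibre of $\pi$. Its normal bundle is trivial and contributes $\lambda_g^2$, so $g=0$. For
contact order $k$ and relative insertions $\gamma_1,\gamma_2$, the invariant is
$\frac1k\int\gamma_1\gamma_2$ without $\gamma^+$ and $\int\gamma\gamma_1\gamma_2$ with
$\gamma^+$. By (F2), $M(\gamma)_0=e_\gamma$, and $T:=Z_P(e^{\tau\phi})$ satisfies
$T_0=\mathrm{id}$.

Degenerating $P$ to $P\cup_SP$ gives $T=T^2$. If $\beta\neq0$ had minimal degree with
$T_\beta\neq0$, this would give $T_\beta=2T_\beta$. So $T=\mathrm{id}$.
\end{proof}

By (F2), the only components without the insertion $\gamma^+$ that contribute to
$M(\gamma)$ are therefore cylinders. The remaining component is the \emph{floor}.

\begin{lemma}\label{lem:Q}
For $\beta\neq0$ there are operators
$Q_\beta(\tau)=\sum_{j\geq0}Q_\beta^{(j)}\tau^j/j!$ such that
\[
M(D)=e_D+\sum_{\beta\neq0}(D\cdot\beta)\,Q_\beta(\tau),\qquad
M(\pt)=e_{\pt}+\sum_{\beta\neq0}\partial_\tau Q_\beta(\tau)
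\]
for all $D\in H^2(S)$. The flow of $Q^{(j)}_\beta$ is $1+j+K_S\cdot\beta$.
\end{lemma}

\begin{proof}
By the divisor equation,
$(D'\cdot\beta)M(D)_\beta=Z_P(D^+,\pi^*D',e^{\tau\phi})_\beta$. This is symmetric in $D$
and $D'$ by (F3), so $M(D)_\beta$ is proportional to $D\cdot\beta$. This defines
$Q_\beta$. Likewise
\[
\partial_\tau M(D)_\beta=Z_P(D^+,\phi,e^{\tau\phi})_\beta
=Z_P(\pt^+,\pi^*D,e^{\tau\phi})_\beta=(D\cdot\beta)M(\pt)_\beta .
\]
The flow is given by \eqref{eq:flow}.
\end{proof}

\subsection{Exchanging two floors}

\begin{proposition}\label{prop:comm}
Let $D\in H^2(S)$. Then
\begin{equation}\label{eq:K2}
[M(D),M(\pt)]=(L\cdot D)\,\partial_\tau M(\pt).
\end{equation}
If $\beta\neq0$ and $D\cdot\beta=0$, then
\begin{equation}\label{eq:K1}
[e_D,Q_\beta(\tau)]
+\sum_{\substack{\beta_1+\beta_2=\beta\\ \beta_1,\beta_2\neq0}}
(D\cdot\beta_1)\,Q_{\beta_1}(\tau)Q_{\beta_2}(\tau)
=(L\cdot D)\,\partial_\tau Q_\beta(\tau).
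\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma_1,\gamma_2\in H^2(S)\oplus H^4(S)$. In the degeneration of $P$ to
$P\cup_SP$, the divisor $S_+$ specializes into the upper component and $S_-$ into the
lower one. Extend $\gamma_1^+$ and $\gamma_2^-$ along these divisors, and extend $\phi$
by pull-back from $S$. Since $\gamma_1^+=\gamma_1^-+(L\cdot\gamma_1)\phi$, (F1) gives
\[
M(\gamma_1)M(\gamma_2)=Z_P(\gamma_1^+,\gamma_2^-,e^{\tau\phi})
=Z_P(\gamma_1^-,\gamma_2^-,e^{\tau\phi})+(L\cdot\gamma_1)\,\partial_\tau M(\gamma_2).
\]
The first term on the right is symmetric. Therefore
\[
[M(\gamma_1),M(\gamma_2)]
=(L\cdot\gamma_1)\,\partial_\tau M(\gamma_2)-(L\cdot\gamma_2)\,\partial_\tau M(\gamma_1).
\]
For $(\gamma_1,\gamma_2)=(D,\pt)$ this is \eqref{eq:K2}. Now take
$(\gamma_1,\gamma_2)=(D,D')$ with $D'\cdot\beta=1$, and consider the part of class
$\beta$. We have $M(D)_\beta=0$ and $D\cdot\beta_2=-D\cdot\beta_1$. So
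$Q_{\beta_1}Q_{\beta_2}$ has the coefficient
$(D\cdot\beta_1)(D'\cdot\beta_2)-(D'\cdot\beta_1)(D\cdot\beta_2)=D\cdot\beta_1$, and
\eqref{eq:K1} follows.
\end{proof}

\subsection{Cutting off floors}

Let $i:S\hookrightarrow Y$ be a divisor with normal bundle $L$ in a smooth projective
threefold. We write $Z_{Y/S}$ for the vectors obtained with $S_+=S$ and $S_-=\emptyset$,
and $Z_Y$ for the absolute series.

\begin{proposition}\label{prop:cut}
Let $\gamma\in H^2(S)\oplus H^4(S)$, and let $\alpha\in H^4(Y)\oplus H^6(Y)$ satisfy
$i^*\alpha=\sigma\,\pt$. Then
\[
Z_{Y/S}(i_*\gamma,e^\alpha)=M(\gamma)\big|_{\tau=\sigma}\;Z_{Y/S}(e^\alpha),
\qquad
Z_Y(e^\alpha)=R(\sigma)\,Z_{Y/S}(e^\alpha).
\]
Here the \emph{roof} $R(\tau):=Z_{P/S_-}(e^{\tau\phi})$ is the linear form given by $P$
relative to $S_-$ only.
\end{proposition}

\begin{proof}
Use the deformation to the normal cone, with central fibre $Y\cup_SP$. Extend
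$i_*\gamma$ along the strict transform of $S\times\mathbb A^1$. This extension restricts
to $0$ on $Y$ and to $\gamma^+$ on $P$. Extend $\alpha$ by pull-back from $Y$. It
restricts to $\alpha$ on $Y$ and to $\sigma\phi$ on $P$. Both claims are now (F1).
\end{proof}

Let $\varepsilon:\cF\to\QQ((u))$ be the algebra homomorphism with
$\varepsilon(p_k(\gamma))=\delta_{k1}\int_S\gamma$.

\begin{lemma}\label{lem:roof}
If $L-K_S$ is ample, then $R(0)=\varepsilon$.
\end{lemma}

\begin{proof}
Let $B$ be a class with $\pi_*B=\beta$ and $S_-\cdot B=n$. For the roof,
$w(B)=(L-K_S)\cdot\beta+n$. By \eqref{eq:flow}, $R(0)_B$ is supported on vectors of energy
$n$ and flow $w(B)$. The flow on $\cF_n$ is at most $n$, with equality only for multiples
of $p_1(\pt)^n$. Hence $\beta=0$, and we count $n$ distinct fibres. Each contributes $1$,
because $\lambda_g^2=0$.
\end{proof}

We will arrange that the roof is only needed at $\tau=0$. For line conditions this is
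done by blowing up a curve, which makes the normal bundle of $S$ trivial. The following
lemma is a case of the blow-up formulas of \cite{HHKQ}. We include the dimension count.

\begin{lemma}\label{lem:blow}
Let $C\subset Y$ be a smooth curve with normal bundle $A\oplus A$, where $\deg A>0$ and
$-K_Y\cdot C>0$. Let $b:\widetilde Y\to Y$ be its blow-up, with exceptional divisor
$\mathcal E$. Let $\alpha_l\in H^4(\widetilde Y)\oplus H^6(\widetilde Y)$ restrict to zero
on $\mathcal E$. If $\mathcal E\cdot B=0$, then
$Z_{\widetilde Y}(\alpha_1,\dots,\alpha_r)_B=Z_Y(b_*\alpha_1,\dots,b_*\alpha_r)_{b_*B}$.
\end{lemma}

\begin{proof}
Degenerate $Y$ to $\widetilde Y\cup_{\mathcal E}U$, where $U=\PP(A\oplus A\oplus\cO)$,
and put all insertions on $\widetilde Y$. Consider a class on $U$ of degree $k\geq0$ over
$C$ that meets $\mathcal E$ in $c$ points of total order $n$. Its virtual dimension is
$k(-K_Y\cdot C)+2n+c$. The relative insertions have codimension at most $2c\leq2n$. So
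only the empty curve in $U$ contributes.

Now degenerate $\widetilde Y$ to $\widetilde Y\cup_{\mathcal E}\widetilde U$, where
$\widetilde U$ is the blow-up of $U$ along its zero section. Since $\mathcal E\cdot B=0$,
the class on $\widetilde U$ has degree zero on the exceptional divisor. Its virtual
dimension is then given by the same formula. Thus both sides equal the invariant of
$(\widetilde Y,\mathcal E)$ in the class $B$.
\end{proof}

\section{Multiplicities of floors}

\subsection{Lines and conics}

\begin{definition}
For $\beta\in H^2(S,\mathbb Z)$ let $\Gamma_\beta$ be the coefficient of
$z^{L\cdot\beta}$ in
\[
\exp\Big(\sum_{k\geq1}[k]\,p_k(\beta)z^k\Big)
\exp\Big(\sum_{k\geq1}[k]\,p_k^*(\beta)z^{-k}\Big).
\]
\end{definition}

Thus $\Gamma_\beta$ is the operator formed from cylinders and one floor whose connected
invariant, for contact orders $k_i$ and relative insertions $\gamma_i$, is
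$\prod_i(\gamma_i\cdot\beta)[k_i]/k_i$.

\begin{lemma}\label{lem:conic}
If $F$ is the fibre class of a morphism $S\to\PP^1$ with general fibre $\PP^1$, then
$Q_F^{(1)}=\Gamma_F$.
\end{lemma}

\begin{proof}
Put the interior point over a smooth fibre. The floor then maps to the Hirzebruch surface
over that fibre, whose trivial normal bundle contributes $(-1)^g\lambda_g$. Relative
insertions $\pt$ restrict to zero. Since $Q_F^{(1)}$ has flow zero, all relative
insertions must be divisors. Now apply (E1).
\end{proof}

The induction in the next proof is modelled on that of \cite[\S4]{Bo1}.

\begin{lemma}\label{lem:line}
If $E$ is a $(-1)$-curve, then $Q_E^{(0)}=\Gamma_E/[1]$.
\end{lemma}

\begin{proof}
A floor of class $E$ maps to the Hirzebruch surface $\pi^{-1}(E)$, whose normal bundle is
$\pi^*\cO(-1)$. As before, all relative insertions must be divisors. So the connected
invariants of $Q^{(0)}_E$ have the form
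\[
\frac{\rho(\mu,\nu)}{[1]}\prod_i(\gamma_i\cdot E)\frac{[k_i]}{k_i}.
\]
The series $\rho(\mu,\nu)$ depends only on the partitions $\mu$ and $\nu$, since they
determine $L\cdot E=|\mu|-|\nu|$. Exchanging $S_+$ and $S_-$ gives
$\rho(\mu,\nu)=\rho(\nu,\mu)$. We have to show that $\rho=1$. For $\mu=\nu=\emptyset$ we
may take $L$ trivial, and the claim is (E2).

For the other cases, let $S$ be the blow-up of $\PP^1\times\PP^1$ at a point, with rulings
$F,G$ and exceptional curve $E'$. Put $E=F-E'$. Given $\mu,\nu$ and $j\geq1$, take
$L=(|\mu|-|\nu|)G-jE'$. Equation \eqref{eq:K1} for $\beta=F$, $D=E'$ and $\tau=0$ reads
\[
[e_{E'},Q^{(0)}_F]+Q^{(0)}_EQ^{(0)}_{E'}-Q^{(0)}_{E'}Q^{(0)}_E=j\,\Gamma_F .
\]
Apply this to $\prod p_{\nu_i}(G)$ and pair with $\prod p_{\mu_i}(G)$. Note that
$G\cdot G=G\cdot E'=0$ and $G\cdot E=E\cdot E'=1$. The first term vanishes, because
$e_{E'}$ kills both monomials. The third vanishes, because $L\cdot E'=j>0$ forces every
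term of $Q^{(0)}_{E'}$ to create a factor $p_k(E')$. In the second term, $Q^{(0)}_{E'}$
only creates factors $p_k(E')$, of total energy $j$, and then no cylinder contributes to
$Q_E^{(0)}$. We obtain
\begin{equation}\label{eq:rho}
\sum_{\lambda\vdash j}\frac{1}{|\Aut\lambda|}\prod_i\frac{[\lambda_i]^2}{\lambda_i}\;
\rho(\lambda,\emptyset)\,\rho(\mu,\nu\cup\lambda)=j\,[1]^2 .
\end{equation}
The constant function $\rho=1$ satisfies \eqref{eq:rho}, because
\[
\exp\Big(\sum_k\frac{[k]^2}{k}z^k\Big)=\frac{(1-e^{iu}z)(1-e^{-iu}z)}{(1-z)^2}
=1+[1]^2\sum_{j\geq1}jz^j .
\]

For $j=1$ and $\mu=\nu=\emptyset$, \eqref{eq:rho} gives $\rho((1),\emptyset)^2=1$. The
constant term of $\rho((1),\emptyset)$ counts lines through two points of the plane, so
$\rho((1),\emptyset)=1$. Now \eqref{eq:rho} for $j=1$ and the symmetry show that $\rho=1$
whenever some part equals $1$. Let $j\geq2$, and suppose that $\rho=1$ whenever some part
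is less than $j$. Comparing \eqref{eq:rho} with the same equation for the constant
function gives $\rho((j),\emptyset)\,\rho(\mu,\nu\cup(j))=1$. Taking $\mu=(1)$ shows that
$\rho((j),\emptyset)=1$. Hence $\rho=1$ whenever some part equals $j$.
\end{proof}

\subsection{A Kontsevich formula for floors}

\begin{notation}
From now on $S$ is a del Pezzo surface of degree $\delta\in\{3,4,5\}$. Put $H=-K_S$ and
$\deg\beta=H\cdot\beta$. The space $H^\perp\subset H^2(S)$ is negative definite of
dimension $9-\delta$. In particular, $\Theta_D$ is defined for every nonzero
$D\in H^\perp$.
\end{notation}

\begin{theorem}\label{thm:floors}
Let $L=aH$ with $a\geq0$, and let $\beta$ be effective.
\begin{itemize}
\item[(a)] If $\deg\beta=1$, then $Q_\beta^{(0)}=\Gamma_\beta/[1]$. If $\deg\beta\leq2$,
then $Q_\beta^{(1)}=\Gamma_\beta$ when $\beta$ is the class of a smooth conic, and
$Q_\beta^{(1)}=0$ otherwise.
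\item[(b)] Let $j\in\{0,1\}$ and $\deg\beta\geq j+2$. For any nonzero $D\in H^\perp$ with
$D\cdot\beta=0$,
\[
Q_\beta^{(j)}=-\Theta_D\Big(\sum_{\substack{\beta_1+\beta_2=\beta\\
\beta_1,\beta_2\neq0}}\ \sum_{j_1+j_2=j}
(D\cdot\beta_1)\,Q_{\beta_1}^{(j_1)}Q_{\beta_2}^{(j_2)}\Big).
\]
\end{itemize}
These rules determine all $Q_\beta^{(0)}$ and $Q_\beta^{(1)}$.
\end{theorem}

\begin{proof}
The class $H$ is very ample. So the curves of degree one are the finitely many lines, and
a curve of degree at most two through a general point is a smooth conic. Thus (a) follows
from Lemmas \ref{lem:conic} and \ref{lem:line}. In (b) we have $L\cdot D=0$, so the right
side of \eqref{eq:K1} vanishes. By Lemma \ref{lem:Q}, $Q^{(j)}_\beta$ has flow
$1+j-\deg\beta<0$. Take the coefficient of $\tau^j$ in \eqref{eq:K1} and apply Lemma
\ref{lem:lef}.
\end{proof}

\section{Counting curves using floors}

\begin{notation}\label{not:list}
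Let $(W,H,a)$ be one of the polarized fourfolds and integers in the table. Let $Y$ be a
general member of $|aH|$ and $X$ a general member of $|2aH|$. The intersection $S$ of two
general members of $|aH|$ is a del Pezzo surface of degree $\delta$.
\[
\begin{array}{l|c|c|l|l}
W&a&\delta&Y&X\\ \hline
\PP(1,1,1,1,3)&3&3&\PP^3&\text{sextic double solid}\\
\PP^4&2&4&\text{quadric}&\text{quartic}\\
(3)\subset\PP^5&1&3&\text{cubic}&(2,3)\subset\PP^5\\
(2,2)\subset\PP^6&1&4&(2,2)\subset\PP^5&(2,2,2)\subset\PP^6\\
\mathrm{Gr}(2,5)\cap\PP^7&1&5&\text{quintic del Pezzo}&\text{Gushel--Mukai}
\end{array}
\]
Both $Y$ and $X$ have second Betti number one, and $-K_Y=(a+1)H$, $-K_X=H$. For
$V\in\{Y,X\}$ let $\ell\in H^4(V)$ be the class of a line. Let $N^V_{g,d}(n,m)$ be the
connected Gromov--Witten invariant of genus $g$ and degree $d>0$ with $n$ point and $m$
line conditions. It vanishes unless $2n+m=-K_V\cdot d\ell$. Put
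\[
\Phi_V:=\sum N^V_{g,d}(n,m)\,u^{2g-2+2n+m}\,\frac{x^ny^m}{n!\,m!}
=\sum n^V_{g,d}(n,m)\,[1]^{2g-2+2n+m}\,\frac{x^ny^m}{n!\,m!}.
\]
The second equality defines the BPS numbers of \cite{Pan}. They are signed counts of
embedded curves for a generic almost complex structure \cite{Zi}.
\end{notation}

\begin{construction}\label{con:v}
Fix a nonzero $D\in H^\perp$. Using the floors for $L=aH$, define
\[
v_0=1,\qquad
v_d=-\Theta_D\Big(\sum_{0<\deg\beta\leq d}(D\cdot\beta)\,Q_\beta^{(0)}v_{d-\deg\beta}\Big).
\]
Using the floors for $L=0$, define $\tilde v_d$ by the same recursion, starting from
\[
\tilde v_0=\exp\Big(\sum_{k\geq1}\frac{(-1)^{k-1}}{[k]}\,p_k(aH)\Big).
\]
Put $v=\sum v_d$ and $\tilde v=\sum\tilde v_d$. At $\tau=0$, let $\mathbf P=M(\pt)$ for
$L=aH$, and let $\widetilde{\mathbf P}=M(\pt)$ and $\widetilde{\mathbf M}=M(H/\delta)$ for
$L=0$. By Lemma \ref{lem:Q} and Theorem \ref{thm:floors}, all of these are given by
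explicit recursions.
\end{construction}

\begin{proposition}\label{prop:base}
We have $v=Z_{Y/S}()$. Let $\widetilde Y$ be the blow-up of $Y$ along a smooth curve
$C\subset S$ of class $aH$, and identify $S$ with its strict transform. Then
$\tilde v=Z_{\widetilde Y/S}()$. In both cases $d$ is the degree with respect to $H$.
\end{proposition}

\begin{proof}
The normal bundle of $S$ is $aH$ in $Y$ and trivial in $\widetilde Y$. In both threefolds
$-(K+S)=H$. By \eqref{eq:flow}, the part of degree $d$ of the relative series has flow
$-d$. The class $i_*D$ is zero, since $D$ has degree zero on $H$ and on the exceptional
divisor, which meets $S$ in $C$. By Proposition \ref{prop:cut} with $\alpha=0$, the
relative series is killed by $M(D)|_{\tau=0}$. Taking the part of degree $d>0$ and
applying Lemma \ref{lem:lef} gives the recursion.

It remains to treat degree zero. For $Y$ there is only the empty curve. In
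$\widetilde Y$, a connected curve of degree zero covers a fibre of the exceptional divisor
over $C$. All its contact points map to the same point of $C$, and the integrand has
codimension $c$. Hence $c=1$. The fibre has normal bundle $\cO\oplus\cO(-1)$. By (E3), the
connected invariant with contact order $k$ and insertion $\gamma$ is
$(\gamma\cdot C)(-1)^{k-1}/(k[k])$. Now (F2) gives $\tilde v_0$.
\end{proof}

For line conditions on $Y$ we need one more step, because a line in $S$ meets $C$. We
could handle this on $\widetilde Y$ by Lemma \ref{lem:blow} if the line were disjoint from
$C$. Instead we determine the roof.

\begin{lemma}\label{lem:roof2}
Let $L=aH$ with $a>0$. The operators $Q^{(j)}_\beta$ with $j\geq2$ are determined
recursively by
\begin{equation}\label{eq:tau}
a\delta\,\partial_\tau M(\pt)=[M(H),M(\pt)].
\end{equation}
The linear form $R^+(y):=Z_{P/S_-}(e^{yH^+/\delta})$ and the roof are related by
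\[
R^+(y)=R(ay)\,U(y),\qquad U(0)=\mathrm{id},\qquad
\partial_yU=M(H/\delta)\big|_{\tau=ay}\,U .
\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:tau} is \eqref{eq:K2} for $D=H$. Its coefficient of $\tau^{j-2}$
expresses $Q^{(j)}$ through the $Q^{(j')}$ with $j'<j$. The second claim is the argument
of Proposition \ref{prop:cut}, applied to $S_+\subset P$ with
$U(y)=Z_P(e^{yH^+/\delta})$.
\end{proof}

Lemma \ref{lem:roof2} determines all invariants of the pair $(Y,S)$ with point and line
conditions. It does not by itself determine $R(\tau)$ for $\tau\neq0$. To pass to absolute
invariants we use a divisor on which lines restrict to zero. This is possible on the
index one threefolds $X$, and on $Y$ it is possible for point conditions. Accordingly, the
main theorem has the following precise form.

\begin{theorem}\label{thm:main}
Use Notation \ref{not:list} and Construction \ref{con:v}.
\begin{itemize}
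\item[(a)] The invariants of $Y$ with point conditions are given, in all genera, by
\[
\exp\Phi_Y\big|_{y=0}=\varepsilon\big(e^{x\mathbf P}v\big).
\]
\item[(b)] The invariants of $(Y,S)$ with point, line and arbitrary tangency conditions
are given, in all genera, by $Z_{Y/S}(e^{x\,\pt+y\ell})=U(y)\,e^{x\mathbf P}v$.
\item[(c)] Let $\zeta^{\mathsf n}$ act on $\cF_n$ by $\zeta^n$. The invariants of $X$ with
point and line conditions are given, in all genera, by
\[
\exp\Phi_X=
\frac{\big\langle\tilde v,\ \zeta^{\mathsf n}
e^{x\widetilde{\mathbf P}+y\widetilde{\mathbf M}}\,\tilde v\big\rangle}
{\langle\tilde v_0,\zeta^{\mathsf n}\tilde v_0\rangle}\Bigg|_{\zeta=1}.
\]
Each coefficient of $x^ny^mu^j$ in the quotient is a polynomial in $\zeta$.
\end{itemize}
In particular, for the five threefolds $Y$ the line conditions referred to in the abstract
and in problem \textup{(1)} are treated relative to $S$, and only the point conditions are
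treated absolutely.
\end{theorem}

\begin{proof}
(a) The point class of $Y$ is $i_*\pt$, and it restricts to zero on $S$. By Propositions
\ref{prop:cut} and \ref{prop:base}, $Z_{Y/S}(e^{x\,\pt})=e^{x\mathbf P}v$. By Proposition
\ref{prop:cut} and Lemma \ref{lem:roof}, applying $\varepsilon$ gives $Z_Y(e^{x\,\pt})$.
This is the exponential of the connected series.

(b) We have $\ell=i_*(H/\delta)$ and $i^*\ell=a\,\pt$. By Proposition \ref{prop:cut}, both
sides solve the same differential equation in $y$. They agree at $y=0$.

(c) Choose general $f_1,f_2,g_1,g_2\in H^0(W,aH)$. In
$W\times\PP^1\times\PP^1\times\mathbb A^1$ consider the family
\[
x_1f_1=y_1g_1,\qquad x_2g_2=y_2f_2,\qquad x_1y_2=s\,x_2y_1 ,
\]
where $s$ is the coordinate on $\mathbb A^1$. By Bertini's theorem its total space is
smooth near $s=0$. A general fibre $X'$ is a small resolution of the nodal threefold
$\{g_1g_2=sf_1f_2\}\in|2aH|$, which smooths to $X$. The central fibre has two components.
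The component $x_1=0$ is the blow-up of $\{g_1=0\}$ along $\{g_1=g_2=f_2=0\}$, and the
component $y_2=0$ is the blow-up of $\{g_2=0\}$ along $\{g_1=g_2=f_1=0\}$. Both are of the
form $\widetilde Y$, and they meet transversally in $S=\{g_1=g_2=0\}$.

The normal bundle of $S$ in $\widetilde Y$ is trivial. So $i_*\pt$ and $i_*(H/\delta)$ on
the first component restrict to zero on $S$. Extended by zero to the second component,
they define classes on the total space near $s=0$. On $X'$ these are the point class and a
curve class $\ell'$ with $H\cdot\ell'=1$. The energy of a curve along $S$ is its degree
over $\PP^1$ in $X'$. By (F1) and Propositions \ref{prop:cut} and \ref{prop:base}, the
numerator in (c) is therefore $Z_{X'}(e^{x\,\pt+y\ell'})$, with $\zeta$ recording that
degree.

Since $-K_{X'}=H$, classes of $H$-degree zero take no insertions, and their total
contribution is the denominator. So the logarithm of the quotient is the series of
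connected invariants of $X'$ of positive $H$-degree. By (F4), its coefficients are
polynomials in $\zeta$, and at $\zeta=1$ it equals $\Phi_X$.
\end{proof}

\begin{remark}[Floor diagrams]
Each operator $M(\gamma)$ consists of one floor and some cylinders. Expanding a product of
such operators gives a sum over graphs with ordered vertices. The vertices are the floors,
and the edges are elevators that carry a weight and a pair of dual classes in $H^*(S)$.
These are floor diagrams in which cycles are allowed. The genus of a curve comes from the
cycles and from the vertices.
\end{remark}

\begin{corollary}\label{cor:time}
For each of the five threefolds $Y$, the invariants of degree $d$ in Theorem
\ref{thm:main}\textup{(a)} and \textup{(b)} can be computed, for all genera at once, with
$\exp(O(\sqrt d))$ arithmetic operations.
\end{corollary}

\begin{proof}
Floors do not lower the energy, so only the $\cF_n$ with $n\leq ad$ occur. Their
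dimensions are numbers of coloured partitions, hence $\exp(O(\sqrt d))$. There are
polynomially many effective classes of degree at most $d$, and only $O(d)$ powers of
$\tau$, $x$ and $y$ are needed, by \eqref{eq:flow}. Since $a>0$, every term of
$\Gamma_\beta$ is divisible by $[1]$. So all matrix entries are Laurent polynomials in
$e^{iu/2}$, and their degrees are $O(d^2)$.
\end{proof}

\begin{example}[Lines]\label{ex:lines}
For $D\in H^\perp$, the lines $E$ of $S$ satisfy $\sum_E(D\cdot E)E=-\kappa D$, where
$\kappa=6,4,3$ for $\delta=3,4,5$. If $a=1$, then $Q^{(0)}_E1=p_1(E)$, so
$v_1=\kappa\,p_1(1)$. We recover the $6$, $4$ and $3$ lines through a general point of $Y$.

For $Y=\PP^3$ put $I=\sum_Ep_1(E-H/3)^2$. Then
\begin{align*}
v_1={}&\frac{2[3]}{[1]}\,p_3(1)+[2]\big(p_1(H)p_2(1)+2p_1(1)p_2(H)\big)\\
&+\frac{[1]^2}{12}\,p_1(1)\big(4p_1(H)^2+I+6p_1(1)p_1(\pt)\big).
\end{align*}
Hence $\varepsilon(e_{\pt}^2v_1)=[1]^2$. This is the line through two points, together with
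its contributions to all genera.
\end{example}

\begin{example}[Degree two on $X$]\label{ex:double}
Let $\eta_j$ be the vector $v_1$ of Construction \ref{con:v} formed with $L=jH$. Then
$\tilde v_1=\tilde v_0\sum_{j=1}^a\binom aj\eta_j$. Let $\chi=27,10,5$ be the number of
conic classes for $\delta=3,4,5$. Theorem \ref{thm:main}(c) gives
\[
\sum_gn^X_{g,2}(1,0)\,[1]^{2g}
=\chi\binom{4a}{2a}+\sum_{j=1}^a\binom{2a}{a+j}^2\langle\eta_j,e_{\pt}\eta_j\rangle .
\]
The brackets are $36$, $36+3[1]^2$ and $36+12[1]^2+[1]^4$ for $\delta=3$. They are $16$
and $16$ for $\delta=4$, and $9$ for $\delta=5$. In the order of the table we obtain
\[
34380+120[1]^2+[1]^4,\qquad972,\qquad198,\qquad76,\qquad39 .
\]
The genus zero terms are half the coefficients of $t^2$ in the regularized quantum periods
of \cite{CCGK}, as they should be. For the quartic the terms of higher genus cancel, in
agreement with the fact that conics are rational.
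\end{example}

\begin{thebibliography}{CCGK}
\bibitem[ABPZ]{ABPZ} H. Arg\"uz, P. Bousseau, R. Pandharipande, D. Zvonkine,
\emph{Gromov--Witten theory of complete intersections via nodal invariants},
arXiv:2109.13323.
\bibitem[BlG]{BlG} F. Block, L. G\"ottsche, \emph{Fock spaces and refined Severi degrees},
Int. Math. Res. Not. (2016).
\bibitem[Bo1]{Bo1} P. Bousseau, \emph{Refined floor diagrams from higher genera and lambda
classes}, Selecta Math. 27 (2021).
\bibitem[Bo2]{Bo2} P. Bousseau, \emph{The quantum tropical vertex}, Geom. Topol. 24 (2020).
\bibitem[BrG]{BrG} E. Brugall\'e, P. Georgieva, \emph{Pencils of quadrics and
Gromov--Witten--Welschinger invariants of $\mathbb CP^3$}, Math. Ann. 365 (2016).
\bibitem[BM]{BM} E. Brugall\'e, G. Mikhalkin, \emph{Enumeration of curves via floor
diagrams}, C. R. Math. Acad. Sci. Paris 345 (2007).
\bibitem[BP]{BP} J. Bryan, R. Pandharipande, \emph{Curves in Calabi--Yau threefolds and
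topological quantum field theory}, Duke Math. J. 126 (2005).
\bibitem[BR]{BR} A. Buryak, P. Rossi, \emph{Double ramification cycles and quantum
integrable systems}, Lett. Math. Phys. 106 (2016).
\bibitem[CK]{CK} A. Cela, S. Koyama, \emph{Genus one correspondence between tropical and
algebraic curves}, arXiv:2607.06426.
\bibitem[CCGK]{CCGK} T. Coates, A. Corti, S. Galkin, A. Kasprzyk, \emph{Quantum periods for
3-dimensional Fano manifolds}, Geom. Topol. 20 (2016).
\bibitem[CP]{CP} Y. Cooper, R. Pandharipande, \emph{A Fock space approach to Severi
degrees}, Proc. Lond. Math. Soc. 114 (2017).
\bibitem[EGH]{EGH} Y. Eliashberg, A. Givental, H. Hofer, \emph{Introduction to symplectic
field theory}, Geom. Funct. Anal., Special Volume (2000).
\bibitem[Gi]{Gi} A. Givental, \emph{Gromov--Witten invariants and quantization of quadratic
Hamiltonians}, Mosc. Math. J. 1 (2001).
\bibitem[Go]{Go} C. Goldner, \emph{Counting tropical rational space curves with cross-ratio
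constraints}, arXiv:2003.06174.
\bibitem[GP]{GP} T. Graber, R. Pandharipande, \emph{Localization of virtual classes},
Invent. Math. 135 (1999).
\bibitem[HHKQ]{HHKQ} W. He, J. Hu, H.-Z. Ke, X. Qi, \emph{Blow-up formulae of high genus
Gromov--Witten invariants for threefolds}, Math. Z. 290 (2018).
\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Examples of vanishing Gromov--Witten--Welschinger
invariants}, arXiv:1401.2387.
\bibitem[KM]{KM} M. Kontsevich, Yu. Manin, \emph{Gromov--Witten classes, quantum
cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994).
\bibitem[Koy]{Koy} S. Koyama, \emph{Elliptic curve counting in toric threefolds: virtual,
enumerative, and tropical}, arXiv:2608.05486.
\bibitem[LR]{LR} A.-M. Li, Y. Ruan, \emph{Symplectic surgery and Gromov--Witten invariants
of Calabi--Yau 3-folds}, Invent. Math. 145 (2001).
\bibitem[Li]{Li} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential
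Geom. 60 (2002).
\bibitem[MO]{MO} D. Maulik, A. Oblomkov, \emph{Quantum cohomology of the Hilbert scheme of
points on $A_n$-resolutions}, J. Amer. Math. Soc. 22 (2009).
\bibitem[MP]{MP} D. Maulik, R. Pandharipande, \emph{A topological view of Gromov--Witten
theory}, Topology 45 (2006).
\bibitem[Ng]{Ng} T.-N.-A. Nguyen, \emph{Gromov--Witten and Welschinger invariants of del
Pezzo varieties}, arXiv:2302.09412.
\bibitem[Ob]{Ob} G. Oberdieck, \emph{Gromov--Witten invariants of the Hilbert schemes of
points of a K3 surface}, Geom. Topol. 22 (2018).
\bibitem[Pan]{Pan} R. Pandharipande, \emph{Hodge integrals and degenerate contributions},
Comm. Math. Phys. 208 (1999).
\bibitem[Par]{Par} B. Parker, \emph{Three dimensional tropical correspondence formula},
Comm. Math. Phys. 353 (2017).
\bibitem[Va]{Va} R. Vakil, \emph{The enumerative geometry of rational and elliptic curves
in projective space}, J. Reine Angew. Math. 529 (2000).
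\bibitem[Za]{Za} A. Zahariuc, \emph{Rational curves on del Pezzo manifolds}, Adv. Geom. 18
(2018).
\bibitem[Zi]{Zi} A. Zinger, \emph{A comparison theorem for Gromov--Witten invariants in the
symplectic category}, Adv. Math. 228 (2011).
\end{thebibliography}
\end{document}
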